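\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\newcommand{\exend}{\unskip\null\hfill\ensuremath{\diamond}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Minimum CNOT Depth Is NP-Complete on Lines and Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CNOT circuit computes an invertible matrix over $\F_2$ by adding one wire to another.
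On many quantum devices, a gate can only act on neighbouring wires of a line or a grid, and the running time is measured by the depth of the circuit.
Minimizing the depth was recently shown to be NP-hard when all pairs of wires can interact, but the cases of the line and the grid were left open.
We prove that the problem is NP-complete on lines, on grids with any fixed number of rows, and on square grids.
The proof constructs matrices that force signals to travel in opposite directions, and shows that sharing out the delays at their crossings is hard.
Its main algebraic step shows that the place where two signals cross can be moved without changing the matrix or increasing the depth.
\end{abstract}

\section{Introduction}\label{sec:intro}

CNOT circuits, also called linear reversible circuits, are a basic component of Clifford circuits and of quantum compilers.
Each wire carries an element of $\F_2$, and a gate adds the value of one wire to another.
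Gates on disjoint pairs of wires can be applied simultaneously, and the \emph{depth} of a circuit is its number of parallel steps.
\smallskip

Hardware usually restricts the gates to the edges of a graph $G$, the standard choices being a line (the linear nearest-neighbour architecture) and a rectangular grid.
We write $\depth_G(A)$ for the least depth of a circuit on $G$ that computes the invertible matrix $A$.
On a line with $n$ wires, Kutin, Moulton and Smithline \cite{KMS} proved that depth $5n$ always suffices.
A compiler, however, receives one particular matrix and would like to find the best circuit for it.
This leads to the \emph{depth problem}: given $G$, $A$ and an integer $d$, decide whether $\depth_G(A)\le d$.
\smallskip

Qin, Tang, Shan and Sun \cite{QTSS} proved that, with unrestricted connectivity, this problem is NP-hard already for $d=3$.
They list its complexity on lines and on grids among their open problems.
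We settle both cases.

\begin{theorem}\label{thm:main}
The depth problem is NP-complete on each of the following classes of graphs:
\begin{itemize}
\item lines,
\item grids with $\rho$ rows, for any fixed $\rho\ge2$, and
\item square grids.
\end{itemize}
\end{theorem}

A line has no structure in which to encode an instance, so everything must be encoded in the matrix.
Moreover, no reduction to a constant depth can work unless $\mathrm P=\mathrm{NP}$, because on a line the problem is polynomial for each fixed $d$ (Proposition~\ref{pro:fixed}).
The following example shows the phenomenon that we use instead.

\begin{example}\label{exa:three}
On a line with three wires, consider the map
\[
(v_0,v_1,v_2)\longmapsto(v_1+v_2,\ v_0+v_1+v_2,\ v_0+v_1).
\]
It is computed by adding both outer wires to the middle one, and then adding the middle wire to both outer ones.
The last output depends on the first input, so in every circuit for this map a signal travels from left to right.
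Likewise, another signal travels from right to left.
Each signal alone needs two steps.
Together they need four gates on the middle wire, so the depth is $4$.
The crossing therefore causes two steps of delay, which can be shared between the signals as $2+0$, $1+1$ or $0+2$. \exend
\end{example}

With many signals, each of which can afford a given total delay, we must decide how to share the delay at every crossing.
An odd share changes the parity of the time at which a signal reaches its next crossing, and this is the source of the hardness.
\smallskip

Several related problems are known to be hard.
Jiang et al.\ \cite{Jiang} proved hardness results for CNOT optimization when the connectivity constraints are chosen by the reduction.
Pavlogiannis \cite{Pav} proved that minimizing the number of CNOT gates is NP-hard.
This result extends to the line if swaps are free, since connectivity then plays no role.
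Hardness results for Clifford synthesis appear in \cite{Jor,KK}.
In our setting the graph is prescribed and there are no free operations.
\smallskip

The intermediate scheduling problem that we introduce resembles bidirectional traffic on a single track, which Disser, Klimm and L\"ubbecke \cite{DKL} proved to be NP-hard in a different model.
We do not use their result, and reduce instead from numerical matching \cite{GJ}.
Our lower bounds start from the usual light-cone argument, as in \cite{KMS}.
\smallskip

Section~\ref{sec:background} collects the background.
In Section~\ref{sec:timetables} we define timetables for systems of signals and prove that deciding their existence is NP-hard.
In Section~\ref{sec:matrix} we turn each system into a matrix, which proves Theorem~\ref{thm:main} for lines.
Grids are treated in Section~\ref{sec:grids}.
Finally, Section~\ref{sec:limits} records two simple algorithms that limit how far the theorem can be strengthened.

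\section{Background}\label{sec:background}

We first fix notation and state the two external results used in the proof of Theorem~\ref{thm:main}.

\subsection{CNOT circuits}

The vertices of a graph $G$ are called \emph{wires}.
For adjacent wires $i$ and $j$, the \emph{gate} with \emph{control} $i$ and \emph{target} $j$ performs $v_j\gets v_j+v_i$.
Its matrix is $I+E_{ji}$, where $E_{ji}$ is a matrix unit.
The matrix of a sequence of gates is the matrix of their composition.
A \emph{circuit of depth $d$} consists of \emph{layers} $1,\dots,d$, each of which is a possibly empty set of gates on pairwise disjoint pairs of wires.

The wires of a \emph{line} are the integers of an interval, and \emph{edge} $i$ joins the wires $i$ and $i+1$.
It supports the two gates
\[
R_i\colon\ v_{i+1}\gets v_{i+1}+v_i,
\qquad
L_i\colon\ v_i\gets v_i+v_{i+1}.
\]

\begin{theorem}[\cite{KMS}]\label{thm:KMS}
Every invertible $n\times n$ matrix over $\F_2$ is computed by a circuit of depth at most $5n$ on the line with $n$ wires.
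\end{theorem}

The proof of this theorem is a polynomial-time construction.
Since every grid has a Hamiltonian path, the theorem also shows that all the problems in Theorem~\ref{thm:main} belong to NP.

\subsection{Lemmas about sequences of gates}

A \emph{route} from wire $i$ to wire $j$ in a sequence of gates is a subsequence in which the first control is $i$, each later control is the preceding target, and the last target is $j$.
In a circuit, the gates of a route lie in strictly increasing layers.

\begin{lemma}\label{lem:route}
Let $A$ be the matrix of a sequence of gates and let $i\neq j$.
Then $A_{ji}$ is the number of routes from $i$ to $j$, modulo $2$.
\end{lemma}
\begin{proof}
Expand the product of the matrices of the gates.
The terms equal to $E_{ji}$ correspond to the routes from $i$ to $j$.
\end{proof}

Two gates commute if they have no common wire, if they have the same control, or if they have the same target.

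\begin{lemma}\label{lem:reorder}
A reordering of a sequence of gates that preserves the relative order of every non-commuting pair does not change its matrix.
\end{lemma}
\begin{proof}
The reordering can be carried out by adjacent transpositions that only exchange pairs whose relative order changes.
\end{proof}

\subsection{Numerical matching}

An instance of \emph{numerical matching with target sums} consists of three lists of positive integers $x_1,\dots,x_r$, $y_1,\dots,y_r$ and $z_1,\dots,z_r$.
It is \emph{solvable} if the first two lists can be reordered so that $x_i+y_i=z_i$ for all $i$.

\begin{theorem}[{\cite[Problem SP17]{GJ}}]\label{thm:NMTS}
Deciding whether such an instance is solvable is NP-complete.
\end{theorem}

\section{Timetables}\label{sec:timetables}

This section is purely combinatorial.
We describe the delays of signals that start simultaneously on a line, numbered from left to right.

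\begin{definition}\label{def:system}
A \emph{signal system} consists of signals $1,\dots,N$.
Each signal $k$ has a direction (\emph{right} or \emph{left}), a \emph{phase} $\varphi_k\in\{0,1\}$ and a \emph{budget} $\beta_k\in\Z_{\ge0}$.
A \emph{crossing} is a pair $(k,l)$ such that $k<l$, $k$ is a right signal and $l$ is a left signal.
A right signal $k$ meets its crossings $(k,l)$ in increasing order of $l$.
A left signal $l$ meets its crossings $(k,l)$ in decreasing order of $k$.
\end{definition}

\begin{definition}\label{def:timetable}
A \emph{timetable} assigns an integer \emph{entry delay} $a_k(c)$ and an integer \emph{exit delay} $b_k(c)$ to each signal $k$ at each of its crossings $c$, subject to the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $k$ meets the crossings $c_1,\dots,c_j$ in this order, then
\[
0\le a_k(c_1)\le b_k(c_1)\le a_k(c_2)\le\dots\le b_k(c_j)\le\beta_k.
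\]
\item\label{T2} At each crossing $c=(k,l)$, we have $\big(b_k(c)-a_k(c)\big)+\big(b_l(c)-a_l(c)\big)\ge2$.
\item\label{T3} At each crossing $c=(k,l)$, we have $\varphi_k+a_k(c)\equiv\varphi_l+a_l(c)\pmod 2$.
\end{enumerate}
\end{definition}

We say that $k$ \emph{pays} $b_k(c)-a_k(c)$ at $c$.
Any increase of its delay before or between crossings is called \emph{waiting}.

\begin{theorem}\label{thm:timetable}
Deciding whether a signal system has a timetable is NP-hard, even when the budgets are written in unary.
\end{theorem}

We describe the reduction in Section~\ref{sec:construction}, analyse its gadget in Section~\ref{sec:surplus}, and finish the proof in Section~\ref{sec:proof-timetable}.

\subsection{The construction}\label{sec:construction}

Consider an instance of numerical matching with target sums.
We may assume that $\sum x_i+\sum y_i=\sum z_i$ and that every target is of the form $x_i+y_j$, since otherwise the instance is not solvable.
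Choose $M$ larger than all the given numbers, and add $M$ to each $x_i$, $3M$ to each $y_i$ and $4M$ to each $z_i$.
This gives an equivalent instance in which $x_i<y_j$ for all $i,j$, and in which the sets of values
\[
\mathcal X=\{x_i\},\qquad\mathcal Y=\{y_j\},\qquad\mathcal S=\{x_i+y_j\}
\]
are pairwise disjoint.
Put $W=18M$, so that $W>3s$ for every $s\in\mathcal S$.

We give each signal $k$ a positive \emph{weight} $\omega_k$, which is only used to choose the budgets and to analyse them.
For each of the $r^2$ pairs $(i,j)$, write $x=x_i$, $y=y_j$ and $s=x+y$, and form a \emph{gadget} of six consecutive signals:
\[
\begin{array}{l|cccccc}
\text{signal}&P&X&S&S'&Y&P'\\\hline
\text{direction}&\text{right}&\text{right}&\text{right}&\text{left}&\text{left}&\text{left}\\
\text{weight}&W&x&s&s&y&W\\
\text{phase}&0&1&1&1&1&0
\end{array}
\]
We call $P$ and $P'$ the \emph{guards}, and the other four signals \emph{inner}.
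Place the gadgets one after another.
To the left of all of them, place one right signal of each weight in $\mathcal Y$.
To the right of all of them, place one left signal of each weight in $\mathcal X\cup\mathcal S$.
These additional signals are the \emph{hubs}, and they have phase $0$.

The first three crossings of a signal in a gadget lie within that gadget.
The right signals meet $S',Y,P'$ and the left signals meet $S,X,P$, in these orders.
We distinguish three kinds of crossings.
\begin{itemize}
\item The \emph{inner crossings} of a gadget are $(S,S')$, $(S,Y)$, $(X,S')$ and $(X,Y)$.
\item The \emph{links} of a gadget are the crossings of $X$, $Y$ and $S$ with the hubs of the same weight.
\item All the other crossings of the system are \emph{ordinary}. Each of them is \emph{charged} to its signal of smaller weight, or to its right signal if the weights are equal.
\end{itemize}
The budget of a signal is twice the number of ordinary crossings charged to it, plus the following amount:
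\[
\begin{array}{c|c|c|c|c|c}
P,P'&X&Y,S&S'&\text{hub of weight }\omega\in\mathcal X\cup\mathcal Y&\text{hub of weight }\omega\in\mathcal S\\\hline
0&5&3&1&2(r-1)\mu(\omega)&2\mu(\omega)
\end{array}
\]
Here $\mu(\omega)$ is the number of occurrences of $\omega$ in the three lists of the instance.
The number of signals and all the budgets are $O(r^2)$.

\subsection{The surplus of a gadget}\label{sec:surplus}

Fix a timetable.
Let $\Delta_k(c)$ be the exit delay of $k$ at $c$ minus its exit delay at its preceding crossing, the latter being $0$ if $c$ is its first crossing.
We work in the free abelian group with one generator $[\omega]$ for each weight $\omega$, and let $\val$ be the homomorphism to $\Z$ given by $\val[\omega]=\omega$.
The \emph{surplus} of a crossing $c=(k,l)$ is
\[
\sur(c)=\Delta_k(c)\,[\omega_k]+\Delta_l(c)\,[\omega_l]-2\,[\min(\omega_k,\omega_l)].
\]
By \ref{T1} and \ref{T2}, the numbers $\Delta_k(c)$ and $\Delta_l(c)$ are non-negative and their sum is at least $2$.
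Hence
\begin{equation}\label{eq:positive}
\val\sur(c)\ge0,\quad\text{with equality only if }\sur(c)=0.
\end{equation}
The surplus of a gadget is the sum of the surpluses of the nine crossings between its own signals.

\begin{lemma}\label{lem:gadget}
The surplus of a gadget has value at least $s$.
If its value is $s$, then it equals either $[x]+[y]$ or $2[s]-[x]-[y]$.
\end{lemma}
\begin{proof}
If a guard has $\Delta>0$ at a crossing with an inner signal of the gadget, then that crossing alone contributes at least $W-2s>s$, and we are done by \eqref{eq:positive}.
So assume that the guards have entry and exit delay $0$ at these four crossings.

Let $u_X,u_Y,u_S,u_{S'}$ be the entry delays of the inner signals at their crossings with the guards.
They are odd by \ref{T3}, and each inner signal pays at least $2$ there by \ref{T2}.
Put
\[
\xi=u_X-4,\qquad\eta=u_Y-2,\qquad\zeta=u_S+u_{S'}-2.
\]
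The smaller weights at the four inner crossings are $s,y,x,x$.
Therefore the surplus of the gadget is the sum of three terms:
\begin{itemize}
\item the element $\xi[x]+\eta[y]+\zeta[s]$,
\item a non-negative combination of $[x],[y],[s]$, recording payments above $2$ at the guards, and
\item the surplus of the crossing $(P,P')$.
\end{itemize}
Each of the last two terms is zero or has positive value, so it suffices to prove the statement for the first term.
Its value is
\begin{equation}\label{eq:value}
x\,(\xi+\eta+2\zeta)+(y-x)(\eta+\zeta).
\end{equation}

Note that $\xi$ and $\eta$ are odd, while $\zeta$ is even and non-negative.
Condition \ref{T2} at $(S,S')$ and $(S,Y)$ gives $u_S+u_{S'}+u_Y\ge4$.
Thus $\eta+\zeta\ge0$, and by parity $\eta+\zeta\ge1$.
Condition \ref{T2} at all four inner crossings gives $u_X+u_Y+u_S+u_{S'}\ge8$, that is, $\xi+\eta+\zeta\ge0$.

We claim that the even numbers $\zeta$ and $\xi+\eta+\zeta$ are not both zero.
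If they were, no inner signal would wait before reaching a guard, and $u_S=u_{S'}=1$.
Then $S$ and $S'$ would each pay $1$ at $(S,S')$.
So $S$ would enter $(S,Y)$ with delay $1$ and $Y$ with delay $0$, contradicting \ref{T3}.

It follows that $\xi+\eta+2\zeta\ge2$, so \eqref{eq:value} is at least $2x+(y-x)=s$.
Equality requires $\eta+\zeta=1$ and $(\xi+\eta+\zeta)+\zeta=2$.
In that case $\zeta\in\{0,2\}$, and $(\xi,\eta,\zeta)$ is $(1,1,0)$ or $(-1,-1,2)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:timetable}}\label{sec:proof-timetable}

\begin{proof}[Proof of Theorem~\ref{thm:timetable}]
By Theorem~\ref{thm:NMTS}, it suffices to show that the system has a timetable if and only if the instance is solvable.
\smallskip

Suppose that the instance is solvable, and call a gadget \emph{selected} if its pair $(i,j)$ is one of the $r$ pairs in a fixed solution.
At the inner crossings we use the following delays, written as (entry delays) $\to$ (exit delays):
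\[
\begin{array}{c|c|c}
\text{crossing}&\text{selected gadget}&\text{other gadget}\\\hline
(S,S')&(0,0)\to(2,0)&(0,0)\to(1,1)\\
(S,Y)&(2,0)\to(3,1)&(1,1)\to(1,3)\\
(X,S')&(0,0)\to(1,1)&(1,1)\to(3,1)\\
(X,Y)&(1,1)\to(3,1)&(3,3)\to(5,3)
\end{array}
\]
After these crossings, the delays of $(X,Y,S,S')$ are $(3,1,3,1)$ in a selected gadget and $(5,3,1,1)$ in any other.

There is no further waiting, and at each remaining crossing one signal pays $2$ and the other pays $0$.
At an ordinary crossing, the charged signal pays.
At the links of a selected gadget, the payers are $X$, $Y$ and the hub of weight $s$.
At the links of any other gadget, they are $S$ and the hubs of weights $x$ and $y$.
At all these crossings, phase plus delay is even for both signals, so \ref{T3} holds.

Each signal of a gadget uses exactly its budget.
A hub of weight $\omega\in\mathcal X\cup\mathcal Y$ has $r\mu(\omega)$ links and pays at all but $\mu(\omega)$ of them.
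A hub of weight $\omega\in\mathcal S$ pays at $\mu(\omega)$ links.
So the hubs also use exactly their budgets, and we have a timetable.
\smallskip

Conversely, suppose that a timetable is given.
Write $\mathbf x=\sum_i[x_i]$, $\mathbf y=\sum_i[y_i]$ and $\mathbf z=\sum_i[z_i]$, and consider
\[
\Omega=\sum_k\beta_k[\omega_k]-2\sum_{(k,l)}[\min(\omega_k,\omega_l)],
\]
where the second sum runs over all crossings.
The ordinary crossings cancel against the parts of the budgets that they define.
The remaining budgets of a gadget, together with its inner crossings and links, contribute
\[
(5[x]+3[y]+4[s])-(4[x]+2[y]+2[s])-2([x]+[y]+[s])=-[x]-[y].
\]
The hubs contribute $2(r-1)(\mathbf x+\mathbf y)+2\mathbf z$.
Writing $x_g,y_g,s_g$ for the weights in a gadget $g$, we have $\sum_g([x_g]+[y_g])=r(\mathbf x+\mathbf y)$, and so
\begin{equation}\label{eq:omega}
\Omega=\sum_g\big([x_g]+[y_g]\big)+2(\mathbf z-\mathbf x-\mathbf y),
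\qquad
\val\Omega=\sum_g s_g.
\end{equation}

By \ref{T1}, the difference $\Omega-\sum_c\sur(c)$ has non-negative coefficients.
On the other hand, \eqref{eq:positive} and Lemma~\ref{lem:gadget} show that $\sum_c\sur(c)$ has value at least $\sum_gs_g$.
Hence $\Omega=\sum_c\sur(c)$, the surplus of each gadget $g$ has value $s_g$, and every crossing that does not lie within a gadget has surplus zero.

Let $\mathcal G$ be the set of gadgets with surplus $2[s_g]-[x_g]-[y_g]$.
By Lemma~\ref{lem:gadget} and \eqref{eq:omega},
\[
\sum_{g\in\mathcal G}\big([s_g]-[x_g]-[y_g]\big)=\mathbf z-\mathbf x-\mathbf y.
\]
The sets $\mathcal X,\mathcal Y,\mathcal S$ are disjoint.
Therefore the lists $(x_g)$, $(y_g)$ and $(s_g)$, for $g\in\mathcal G$, are reorderings of the three given lists.
Since $s_g=x_g+y_g$, the instance is solvable.
\end{proof}

\section{The matrix of a signal system}\label{sec:matrix}

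We now show that the existence of a timetable is a special case of the depth problem.

\begin{theorem}\label{thm:matrix}
Given a signal system with budgets in unary, one can construct in polynomial time a line, an invertible matrix $A$ and an integer $d$ such that $A$ has a circuit of depth $d$ on that line if and only if the system has a timetable.
\end{theorem}

Together with Theorem~\ref{thm:timetable}, this proves Theorem~\ref{thm:main} for lines.
We define $A$ in Section~\ref{sec:ideal} and prove the ``only if'' part in Section~\ref{sec:lower}.
The difficulty in the converse is that different timetables make the signals meet on different wires, which changes the matrix.
We deal with this in Section~\ref{sec:moving} and finish the proof in Section~\ref{sec:upper}.

\subsection{The ideal sequence}\label{sec:ideal}

Let $B$ be the largest budget, and put
\[
h=2B+10,\qquad\Lambda=30h,\qquad d=\Lambda N.
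\]
The wires are the integers in $[-d,4d]$.
Each signal $k$ receives an \emph{origin} $o_k$, a \emph{terminus} $q_k$ and a list of $d-\beta_k$ gates, each with a \emph{nominal time}:
\[
\begin{array}{l|l|l}
&\text{right signal}&\text{left signal}\\\hline
\text{origin}&o_k=2\Lambda k+\varphi_k&o_k=2\Lambda k+1-\varphi_k\\
\text{terminus}&q_k=o_k+d-\beta_k&q_k=o_k-d+\beta_k\\
\text{gates}&R_{o_k},R_{o_k+1},\dots,R_{q_k-1}&L_{o_k-1},L_{o_k-2},\dots,L_{q_k}\\
\text{nominal time on edge }i&i+1-2\Lambda k&2\Lambda k-i
\end{array}
\]
The nominal time of the $j$-th gate of a signal differs from $j$ by at most $1$.

For a crossing $c=(k,l)$, put
\[
m_c=\Lambda(k+l),\qquad T_c=\Lambda(l-k).
\]
The \emph{window} of $c$ consists of the wires in $[m_c-h,m_c+h]$ and the edges between them.
We have $\Lambda\le T_c\le d-\Lambda$, so both $k$ and $l$ traverse the whole window.
The windows of the crossings of one signal are disjoint, and it traverses them in the order of Definition~\ref{def:system}.
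A right signal and a left signal that do not form a crossing have no wire in common.

Suppose that two of these gates share a wire and have the same nominal time.
By the table, they belong to the two signals of a crossing $c$, and they are either $R_{m_c-1},L_{m_c}$ or $R_{m_c},L_{m_c-1}$.
The first pair has a common target and the second has a common control.
So the following matrix does not depend on how ties are broken.

\begin{definition}
The \emph{ideal sequence} consists of the gates of all the signals, in order of nominal time.
We denote its matrix by $A$.
\end{definition}

\begin{lemma}\label{lem:entry}
For every signal $k$, we have $A_{q_ko_k}=1$.
\end{lemma}
\begin{proof}
We treat a right signal $k$; the other case is the mirror image.
By Lemma~\ref{lem:route}, it suffices to show that the gates of $k$ form the only route from $o_k$ to $q_k$ in the ideal sequence.

For a gate, let $\psi$ be its target minus its nominal time.
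All the gates of a right signal $k'$ have $\psi=2\Lambda k'$.
By the description of ties above, the nominal time increases strictly along a route.
Hence $\psi$ never increases along a route, and it decreases whenever the next gate is of type $L$.

Consider a route from $o_k$ to $q_k$.
Apart from the first gate of $k$, every gate with control $o_k$ has nominal time at least $2\Lambda$, and therefore $\psi<2\Lambda k$.
So $\psi\le2\Lambda k$ along the whole route.
At the last gate, $\psi\ge q_k-(d+1)>2\Lambda(k-1)$.
It follows that every gate of type $R$ in the route belongs to $k$.
In particular, the route never passes to the right of $q_k$, and so its last gate belongs to $k$.
Then $\psi=2\Lambda k$ throughout, and the route contains no gate of type $L$.
\end{proof}

\subsection{From circuits to timetables}\label{sec:lower}

A \emph{run} of a signal $k$ places its gates in strictly increasing layers between $1$ and $d$.
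If the $j$-th gate is in layer $j+\delta$, we call $\delta$ its \emph{delay}.
Thus a run amounts to a non-decreasing sequence of delays in $[0,\beta_k]$.
In any run,
\begin{equation}\label{eq:close}
\text{the layer of a gate differs from its nominal time by at most }B+1.
\end{equation}
We write $t_k(i)$ for the layer of the gate of $k$ on edge $i$.

\begin{proposition}\label{pro:lower}
Suppose that a circuit of depth $d$ on a line contains, for every signal $k$, a route from $o_k$ to $q_k$.
Then the system has a timetable.
\end{proposition}
\begin{proof}
For each signal, take such a route and keep the first gate that it uses on each edge between the origin and the terminus.
This gives a run of that signal inside the circuit.

Let $c=(k,l)$ be a crossing.
On the edges of its window, the function $t_k(i)-t_l(i)$ is increasing, and it is never zero because $R_i$ and $L_i$ cannot share a layer.
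By \eqref{eq:close}, it differs from $2(i-m_c)+1$ by at most $2B+2$.
So it is negative on the first edge and positive on the last one.
Hence there is a wire $p$ in the window such that
\[
t_k(p-1)<t_l(p-1)\quad\text{and}\quad t_l(p)<t_k(p).
\]
Call $t_k(p-1)$ and $t_l(p)$ the \emph{arrivals}, and $t_k(p)$ and $t_l(p-1)$ the \emph{departures}.
These are the layers of four different gates on wire $p$, so they are distinct, and both arrivals precede both departures.

Let $\tau$ be the later arrival.
The exit delay of each signal is defined to be the delay of its departing gate.
Its entry delay is defined to be the delay that its arriving gate would have if the earlier arrival were postponed to layer $\tau-1$.
Each entry delay lies between the actual delays of the arriving and departing gates, so \ref{T1} holds.

The departures add up to at least $(\tau+1)+(\tau+2)$, and the adjusted arrivals add up to $2\tau-1$.
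So the two signals together pay at least $(2\tau+3)-(2\tau-1)-2=2$, which is \ref{T2}.
Finally, the adjusted arrivals are
\begin{equation}\label{eq:arrivals}
p-o_k+a_k(c)\quad\text{and}\quad o_l-p+a_l(c).
\end{equation}
They have different parities.
Since $o_k\equiv\varphi_k$ and $o_l\equiv\varphi_l+1\pmod2$, this is \ref{T3}.
\end{proof}

\subsection{Moving a crossing}\label{sec:moving}

In this subsection, we number the wires of a window $0,\dots,2h$, and write $e_0,\dots,e_{2h}$ for the unit column vectors.
For $4\le p\le2h-4$, let $C_p$ be the matrix of the following sequence of gates:
\begin{enumerate}[label=(\roman*)]
\item $R_0,\dots,R_{p-1}$ and $L_{2h-1},\dots,L_p$;
\item if $p$ is odd, the two \emph{extra gates} $R_1$ and $L_{2h-2}$;
\item $R_p,\dots,R_{2h-1}$ and $L_{p-1},\dots,L_0$.
\end{enumerate}
Apart from the extra gates, this describes two signals that meet on wire $p$.
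Since $h$ is even, $C_h$ describes a crossing in the ideal sequence.
We call an invertible matrix \emph{interior} if its rows and columns with indices $0$ and $2h$ are those of the identity.

\begin{lemma}\label{lem:move}
For each $p$ as above, there are interior matrices $E$ and $F$ such that $C_h=E\,C_p\,F$.
\end{lemma}
\begin{proof}
We first make two computations.
On the input $e_0+e_1$, the gate $R_0$ produces $e_0$, and no other gate has any effect.
Using the symmetry $i\mapsto2h-i$ as well, we get
\begin{equation}\label{eq:columns}
C_p(e_0+e_1)=e_0,\qquad C_p(e_{2h}+e_{2h-1})=e_{2h}.
\end{equation}
On the input $e_0$, step (i) sets the wires $0,\dots,p$ to $1$ and leaves the others at $0$.
If $p$ is odd, step (ii) resets wire $2$.
In either case, an odd number of the wires $0,\dots,p$ now carry $1$.
Step (iii) puts the sum of the wires $0,\dots,p$ on wire $0$, and the sum of the wires $p,\dots,2h$ on wire $2h$.
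Both sums are $1$.
By symmetry, all four corner entries of $C_p$ are $1$.

Let $U$ be the matrix with columns $e_0,\ e_{2h},\ e_0+e_1,\ e_{2h}+e_{2h-1}$.
Let $V_p$ be the matrix with rows $e_0^\top,\ e_{2h}^\top,\ e_0^\top C_p,\ e_{2h}^\top C_p$.
The computations above give
\[
V_pU=\begin{pmatrix}1&0&1&0\\0&1&0&1\\1&1&1&0\\1&1&0&1\end{pmatrix}.
\]
This matrix is invertible over $\F_2$ and does not depend on $p$.
Hence both $\ker V_h$ and $\ker V_p$ are complements of $\im U$.
Let $F$ be the identity on $\im U$ and any isomorphism from $\ker V_h$ to $\ker V_p$.
Then
\[
FU=U\quad\text{and}\quad V_pF=V_h,
\]
where the second identity is checked separately on $\im U$ and on $\ker V_h$.
The first two columns of $U$ and the first two rows of $V_p$ show that $F$ is interior.

Now put $E=C_hF^{-1}C_p^{-1}$.
By \eqref{eq:columns} and $FU=U$, we have $Ee_0=C_hF^{-1}(e_0+e_1)=e_0$.
By $V_hF^{-1}=V_p$, we have $e_0^\top E=e_0^\top C_pC_p^{-1}=e_0^\top$.
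The same holds for the index $2h$, so $E$ is interior.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:matrix}}\label{sec:upper}

The matrices $E$ and $F$ can be computed while the wires of the window are idle, so they cost no additional depth.
We now make this precise.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The construction of $A$ takes time polynomial in $N$ and $B$.
If $A$ has a circuit of depth $d$, then Lemmas~\ref{lem:route} and~\ref{lem:entry} provide the routes required by Proposition~\ref{pro:lower}, so there is a timetable.

Conversely, suppose that there is a timetable.
By lowering exit delays, we may assume that the two payments at each crossing add up to exactly $2$.
We build a circuit in three steps.
\smallskip

\emph{Step 1: the runs.}
For each crossing $c=(k,l)$, choose a wire $p$ such that the first number in \eqref{eq:arrivals} minus the second is $-1$ if $k$ pays $1$ or $2$, and is $+1$ if $k$ pays $0$.
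Condition \ref{T3} says that this equation has an integer solution $p$.
It satisfies $2|p-m_c|\le B+3$, and so $|p-m_c|\le h-4$.

By \ref{T1}, each signal has a run in which, at every one of its crossings, the gate arriving at $p$ has the entry delay and the gate leaving $p$ has the exit delay.
Fix such runs.
If $\tau$ is the later arrival at $p$, the four gates of $k$ and $l$ on this wire occupy the following layers:
\[
\begin{array}{c|cc|cc}
\text{payments of }(k,l)&k\text{ arrives}&l\text{ arrives}&k\text{ departs}&l\text{ departs}\\\hline
(2,0)&\tau-1&\tau&\tau+2&\tau+1\\
(1,1)&\tau-1&\tau&\tau+1&\tau+2\\
(0,2)&\tau&\tau-1&\tau+1&\tau+2
\end{array}
\]
In particular, they are distinct.
On a wire to the left of $p$, the gates of $k$ strictly precede those of $l$.
On a wire to the right of $p$, the opposite holds.
\smallskip

\emph{Step 2: the corrections.}
Fix a crossing $c=(k,l)$ and number its window as in Section~\ref{sec:moving}.
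If $p$ is odd in this numbering, insert the extra gate $R_1$ in layer $t_k(2)+1$.
Since
\[
t_k(2)+1\le t_k(p-1)<t_l(p-1)<t_l(2),
\]
this gate comes strictly after the gates of $k$ on the wires $1,2$ and strictly before those of $l$.
Insert the other extra gate symmetrically.
By Step 1 and Lemma~\ref{lem:reorder}, the extra gates together with the gates of $k$ and $l$ in the window have matrix $C_p$.
By \eqref{eq:close}, their layers differ from $T_c$ by less than $2h$.

Take $E$ and $F$ from Lemma~\ref{lem:move}.
By Theorem~\ref{thm:KMS}, each has a circuit of depth at most $10h$ on the wires $1,\dots,2h-1$.
Place the circuit for $F$ within the layers $[T_c-12h,T_c-2h]$, and the circuit for $E$ within the layers $[T_c+2h,T_c+12h]$.
These layers lie between $1$ and $d$.

The gates considered in this step form the \emph{block} of $c$.
Its matrix is $EC_pF=C_h$, and no two of its gates share both a wire and a layer.
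\smallskip

\emph{Step 3: comparison with the ideal sequence.}
We divide all the gates into \emph{pieces}.
The block of a crossing $c$ is a piece with nominal time $T_c$.
Every other gate is a piece by itself, and keeps its nominal time.
We claim that two different pieces that share a wire have different nominal times, and that all the gates of the earlier piece on that wire strictly precede all those of the later one.
There are the following cases.
\begin{enumerate}[label=(\alph*)]
\item Two single gates of the same signal. They are in the correct order by the definition of a run.
\item Two single gates of different signals with the same direction. Their nominal times differ by at least $2\Lambda-1$, so \eqref{eq:close} applies.
\item Two single gates of signals with opposite directions. These signals form a crossing $c$, and the common wire is at distance at least $h$ from $m_c$. The nominal times differ by at least $2h-1>2(B+1)$, so \eqref{eq:close} applies again.
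\item The block of $c=(k,l)$ and a single gate of $k$ or $l$. The common wire is an end of the window, which no correction touches. On the left end $i=m_c-h$, the gates of $k$ and $l$ occur in the order $R_{i-1},R_i,L_i,L_{i-1}$. The middle two belong to the block, and the outer two have nominal times $T_c-h$ and $T_c+h+1$. The right end is symmetric.
\item The block of $c$ and a single gate of another signal. The nominal time of this gate differs from $T_c$ by at least $2\Lambda-h-1>12h+B+1$, while all the layers of the block are within $12h$ of $T_c$.
\item The blocks of two crossings $c\ne c'$. Their windows meet only if $m_c=m_{c'}$, and then $|T_c-T_{c'}|\ge2\Lambda>24h$.
\end{enumerate}
This proves the claim.
It follows that we have built a valid circuit of depth $d$.
By Lemma~\ref{lem:reorder}, its matrix is the composition of the single gates and of one copy of $C_h$ for each crossing, in order of nominal time.

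The same cases apply to the ideal sequence, with nominal times in place of layers and with no corrections.
Its blocks also have matrix $C_h$.
So $A$ is the same composition, and our circuit computes $A$.
\end{proof}

\begin{remark}
The ``only if'' part uses nothing about $A$ except that output $q_k$ depends on input $o_k$.
The reduction therefore remains valid if ancilla wires, clean or borrowed, may be appended at the ends of the line.
\end{remark}

\section{Grids}\label{sec:grids}

In a grid, two signals could avoid each other by using different rows.
We prevent this by forcing the neighbouring row to be busy in every layer.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP follows from Theorem~\ref{thm:KMS}, and hardness for lines follows from Theorems~\ref{thm:timetable} and~\ref{thm:matrix}.

For the other classes, take a signal system and construct $A$ and $d$ as in Section~\ref{sec:ideal}.
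Let $G$ be the grid whose columns are the integers in $[-2d,5d]$ and which has either $\rho$ rows or as many rows as columns.
Define a matrix $A'$ that acts on each row separately.
On row $1$, it is $A$ extended by the identity.
On row $2$, it is the matrix of the circuit whose layer $t$, for $1\le t\le d$, consists of all the gates $R_i$ with $i\equiv t\pmod2$.
On the other rows, it is the identity.
If the system has a timetable, then $\depth_G(A')\le d$ by Theorem~\ref{thm:matrix}.

Conversely, consider a circuit of depth $d$ for $A'$.
Let $i$ be an odd column such that $i+d$ is also a column.
The circuit that defines row $2$ has exactly one route from column $i$ to column $i+d$, so the corresponding entry of $A'$ is $1$.
The given circuit therefore has a route between these two wires.
They are at distance $d$ in $G$ and are joined by a unique shortest path.
Hence, for every $t$, layer $t$ contains the gate $R_{i+t-1}$ in row $2$.

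Now let $j\in[-d,4d]$ and $1\le t\le d$.
Choose $i'\in\{j-1,j\}$ with $i'\equiv t\pmod2$, and put $i=i'-t+1$.
Then $i$ is odd and $[i,i+d]\subseteq[j-d,j+d]$.
So layer $t$ contains $R_{i'}$ in row $2$, and this gate occupies column $j$.
It follows that no gate joins rows $1$ and $2$ in any of the columns in $[-d,4d]$.

By Lemmas~\ref{lem:route} and~\ref{lem:entry}, for each signal $k$ the circuit has a route between the wires $o_k$ and $q_k$ of row $1$.
This route has at most $d$ gates and $0\le o_k\le2d+1$, so it stays in the columns in $[-d,4d]$.
Hence it never leaves row $1$.
Proposition~\ref{pro:lower}, applied to the gates within row $1$, gives a timetable.
\end{proof}

\section{Limits of the hardness result}\label{sec:limits}

On a line, Theorem~\ref{thm:main} extends neither to a fixed depth nor to arbitrarily large approximation factors, unless $\mathrm P=\mathrm{NP}$.
Both facts follow from known methods, and we include them for context.

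\begin{proposition}\label{pro:fixed}
On a line with $n$ wires, the depth problem can be solved in time $2^{O(d^2)}n^{O(1)}$.
\end{proposition}
\begin{proof}
Describe a circuit by giving, for each edge, a word of length $d$ over $\{R,L,\text{idle}\}$.
Validity is a condition on pairs of consecutive words.
By Lemma~\ref{lem:route} and its proof, row $i$ of the matrix is determined by the words on the at most $2d$ edges within $[i-d,i+d]$.
Dynamic programming from left to right, remembering the last $2d$ words, decides whether all these conditions can be met.
\end{proof}

Let $w(A)$ be the largest value of $|i-j|$ such that $A_{ij}\ne0$ or $(A^{-1})_{ij}\ne0$.
The next statement combines Theorem~\ref{thm:KMS} with Strang's factorization of banded matrices with banded inverses \cite{Strang}, for which we include a short argument.

\begin{proposition}\label{pro:approx}
On a line, $w(A)\le\depth(A)\le20\,w(A)$, and a circuit within the upper bound can be found in polynomial time.
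\end{proposition}
\begin{proof}
The lower bound follows from Lemma~\ref{lem:route}, since reversing a circuit inverts its matrix.
For the upper bound, number the wires $1,\dots,n$ and put $w=w(A)$.
We may assume that $w\ge1$, as otherwise $A=I$.

Let $\Pi_k$ be the projection onto the first $k$ coordinates, and put $Q_k=A\Pi_kA^{-1}$.
Then
\[
Q_k-\Pi_k=(A\Pi_k-\Pi_kA)A^{-1}=A(\Pi_kA^{-1}-A^{-1}\Pi_k).
\]
So the non-zero rows and columns of $Q_k-\Pi_k$ have indices in $J_k=(k-w,k+w]\cap[1,n]$.
The blocks of $Q_k$ and $\Pi_k$ on $J_k$ are therefore idempotents of the same rank.
Hence $Q_k=D_k\Pi_kD_k^{-1}$ for an invertible matrix $D_k$ that acts only on $J_k$.

Let $D$ be the product of the matrices $D_k$ over the positive multiples $k<n$ of $2w$.
Their intervals $J_k$ are disjoint, so $Q_k=D\Pi_kD^{-1}$ for each such $k$.
Thus $D^{-1}A$ commutes with all these projections.
Both $D$ and $D^{-1}A$ are then block diagonal with blocks of size at most $2w$, and each has depth at most $10w$ by Theorem~\ref{thm:KMS}.
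\end{proof}

\section{Conclusions and Future work}

We have shown that deciding the minimum depth of a CNOT circuit is NP-complete on lines and grids, answering the question of \cite{QTSS} for these architectures.
For the matrices in our reduction, the existence of a circuit of the given depth is equivalent to the existence of a timetable, and the hardness comes from the parities of the delays.
\smallskip

Three questions remain.
First, our reduction only separates depth $d$ from depth $d+1$, whereas Proposition~\ref{pro:approx} loses a constant factor.
We do not know whether there is a polynomial-time approximation scheme on the line.
Second, the corrections of Lemma~\ref{lem:move} use idle time but add gates, so the argument says nothing about minimizing the number of gates on a line without free swaps.
Third, our lower bound uses that a gate carries information in only one direction.
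It does not apply to Clifford circuits with free single-qubit gates, and a different construction would be needed for that model.

\end{document}
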